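\documentclass[a4paper,leqno,12pt]{amsproc}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\newtheorem{prob}[teo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RRR}{\mathrm R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
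\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Compact Breathers and Non--Gradient Solitons]{The Ricci--Bourguignon Flow -- Compact Breathers and Non--Gradient Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perelman's no breather theorem fails for the Ricci--Bourguignon flow at suitable parameters in its parabolic range. In dimension $15$ and in every dimension $n\geq17$ we construct compact shrinking breathers which are not solitons, so these flows admit no entropy.\\
We also find compact non--gradient solitons in every dimension $n\geq3$. On $\Sp^2\times\Sp^2$ they occur for flows arbitrarily close to the Ricci flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{dfnz}
Let $M$ be a closed connected manifold of dimension $n\geq3$ and let $\rho\in\R$. The {\em Ricci--Bourguignon flow} is the equation
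\begin{equation}\label{flow}
\partial_t g=-2(\Ric-\rho\RRR g)\,.
\end{equation}
We always take $\rho$ in the {\em parabolic range}, that is,
$$
\kappa=1-2(n-1)\rho>0\,.
$$
A metric $g$ is a {\em soliton} if, for some vector field $X$ and some constant $c$,
\begin{equation}\label{soliton}
\Ric+\tfrac12L_Xg=\Lambda g\,,\qquad \Lambda=c+\rho\RRR\,.
\end{equation}
It is {\em shrinking} if $c>0$ and {\em gradient} if $X$ can be taken to be a gradient.

A solution of~\eqref{flow} is a {\em breather} if $g(t_2)=\beta\,\Phi^*g(t_1)$ for two times $t_1<t_2$, a constant $\beta>0$ and a diffeomorphism $\Phi$. It is {\em shrinking}, {\em steady} or {\em expanding} according as $\beta<1$, $\beta=1$ or $\beta>1$.
\end{dfnz}

\begin{rem}
Modulo scaling and diffeomorphisms, solitons are the fixed points of the flow and breathers are its periodic orbits.
\end{rem}

When $\rho=0$, Perelman~\cite{perelman} deduced from the monotonicity of his functionals that every compact breather is a gradient soliton. In particular, every compact Ricci soliton is gradient.

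The family~\eqref{flow} was proposed by Bourguignon~\cite{bourguignon}. Catino, Cremaschi, Djadli, Mantegazza and Mazzieri~\cite{ccdmm} proved short time existence and uniqueness for $\kappa>0$ and extended several parts of Hamilton's theory. The solitons are studied in~\cite{cm,cmm,dwivedi}. Toward an extension of Perelman's theorem, Chen, He and Zeng~\cite{chz} obtained monotonicity formulas for eigenvalues and used them to exclude nontrivial steady breathers. As far as we know, it has remained open for $\rho\neq0$ whether compact shrinking breathers are solitons, whether there is an entropy, and whether compact solitons are gradient.

\smallskip

We show that the answer to all three questions is negative in general. Theorem~\ref{main} gives compact shrinking breathers of positive Ricci curvature which are not solitons, for $n=15$ and every $n\geq17$, with infinitely many values of $\rho>0$ in each dimension. Theorem~\ref{nongrad} gives non--gradient solitons on all spheres $\Sp^n$ with $n\geq3$, examples with $\rho<0$, and four--dimensional examples with $\rho$ arbitrarily close to zero.

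\smallskip

Breathers which are not solitons are known for the Ricci flow on noncompact manifolds~\cite{topping} and for the generalized Ricci flow on a compact homogeneous space~\cite{dorfman}. Our examples are inhomogeneous. This is unavoidable, since on homogeneous metrics~\eqref{flow} is a rescaled Ricci flow.

\section{Basic Computations}

We write $\delta$ for the codifferential and $\Delta=\tr\nabla^2$. The following standard formulas will be used, see~\cite{besse} and, for the last item,~\cite{ccdmm}.
\begin{itemize}
\item On 1--forms, $d\delta+\delta d=-\Delta+\Ric$. If $\Ric=\lambda g$, a coclosed form $\eta$ with $\delta d\eta=2\lambda\eta$ is dual to a Killing field.
\item If $\Ric=\lambda g$, set $(\cE h)_{ij}=\Delta h_{ij}+2\RRR_{ikjl}h^{kl}$. The linearized curvatures are
\begin{align*}
-2\Ric'(h)&=\cE h-2\lambda h-L_{\dv h-\frac12\nabla\tr h}\,g\,,\\
\RRR'(h)&=\dv\dv h-\Delta\tr h-\lambda\tr h\,.
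\end{align*}
The Lichnerowicz Laplacian $\cE-2\lambda$ commutes with trace and divergence, so $\RRR'\circ\cE=(\Delta+2\lambda)\circ\RRR'$. Moreover, $\cE(\vp g)=(\Delta\vp+2\lambda\vp)g$.
\item Along~\eqref{flow},
$$
\partial_t\RRR=\kappa\Delta\RRR+2|\Ric|^2-2\rho\RRR^2\,,\qquad \partial_t\,dV=-(1-n\rho)\RRR\,dV\,.
$$
\end{itemize}

The first step is an equation for the non--closed part of the 1--form of a soliton.

\begin{prop}
Let $(g,X)$ satisfy~\eqref{soliton}, and set $\xi=g(X,\cdot)$ and $\Omega=d\xi$. Then
\begin{equation}\label{e1}
\RRR-\delta\xi=n\Lambda\,,
\end{equation}
\begin{equation}\label{e2}
\kappa\,d\RRR+d|X|^2=2\Lambda\xi-\delta\Omega-i_X\Omega\,,
\end{equation}
\begin{equation}\label{e3}
d\delta\Omega-2\Lambda\Omega+L_X\Omega+\frac{2\rho}{\kappa}(\delta\Omega+i_X\Omega)\wedge\xi=-\frac{2\rho}{\kappa}\,d|X|^2\wedge\xi\,.
\end{equation}
\end{prop}
\begin{proof}
Equation~\eqref{e1} is the trace of~\eqref{soliton}.

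\smallskip
\noindent Equation~\eqref{e2}: the divergence of~\eqref{soliton}, the contracted Bianchi identity and~\eqref{e1} give $\Delta\xi+\Ric(X)=(2-n)\,d\Lambda$. Hence
$$
d\delta\xi+\delta\Omega=2\Ric(X)+(n-2)\,d\Lambda\,.
$$
Now insert $d\delta\xi=d\RRR-n\,d\Lambda$, $d\Lambda=\rho\,d\RRR$ and
$$
2\Ric(X)=2\Lambda\xi-L_X\xi=2\Lambda\xi-d|X|^2-i_X\Omega\,.
$$

\noindent Equation~\eqref{e3}: the exterior derivative of~\eqref{e2} is
$$
d\delta\Omega-2\Lambda\Omega+L_X\Omega=2\rho\,d\RRR\wedge\xi\,,
$$
and we eliminate $d\RRR$ by using~\eqref{e2} once more.
\end{proof}

\begin{rem}
If $\Omega=0$ and $\rho\neq0$, equation~\eqref{e3} is the rectifiability theorem of Catino and Mazzieri~\cite{cm}. For $\rho=0$, a divergence identity is used to control the non--gradient part of $X$ in~\cite[Theorem~3.1]{elm}.
\end{rem}

\subsection{Steady and Expanding Breathers}

Ivey's argument for the Ricci flow~\cite{ivey} shows that only the shrinking case is at stake.

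\begin{prop}
A compact breather is either Einstein, or shrinking with $\RRR>0$.
\end{prop}
\begin{proof}
Note that $\rho<1/n$, so $\RRR_{\min}$ is nondecreasing. The quantity $Q=\RRR_{\min}\Vol^{2/n}$ has the same value at $t_1$ and $t_2$. If this value is negative, then almost everywhere in $[t_1,t_2]$
$$
Q'\geq2(1/n-\rho)\,\RRR_{\min}(\RRR_{\min}-\overline\RRR)\,\Vol^{2/n}\geq0\,,
$$
where $\overline\RRR$ is the mean of $\RRR$. Thus $\RRR$ is constant in space, and $0=Q'=2|\Ric-\RRR g/n|^2\,\Vol^{2/n}$. If the value is zero, the strong maximum principle gives $\Ric=0$. If it is positive, the volume decreases.
\end{proof}

\subsection{The Flow Near an Einstein Metric}\label{near}

Let $\Ric_{g_0}=\lambda g_0$ with $\lambda>0$. For $g=g_0+h$ we use a DeTurck gauge~\cite{deturck} and set
\begin{equation}\label{gauge}
X=-\dv_0h+\tfrac12\nabla^0\tr_0h\,,\qquad \Lambda=\lambda+\rho(\RRR-n\lambda)\,,
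\end{equation}
where the index $0$ refers to $g_0$. We consider
\begin{equation}\label{norm}
\partial_tg=F(g,\rho)=-2\Ric-L_Xg+2\Lambda g\,.
\end{equation}
The zeros of $F$ are shrinking solitons with $c=\lambda(1-n\rho)$, and $F(g_0,\rho)=0$ for all $\rho$. If $g(t)$ solves~\eqref{norm} and $\Phi_t$ is the flow of $X$, then
\begin{equation}\label{undo}
\widehat g(\tau)=e^{-2ct}\Phi_t^*g(t)\,,\qquad\tau=-e^{-2ct}/(2c)\,,
\end{equation}
solves~\eqref{flow}. So a periodic solution of~\eqref{norm} gives a shrinking breather defined for all $\tau<0$.

The linearization of $F$ at $g_0$ is
$$
\cL h=\cE h+2\rho\RRR'(h)g_0\,.
$$
Its symbol has eigenvalues $-|\zeta|^2$ and $-\kappa|\zeta|^2$. Thus~\eqref{norm} is a parabolic system near $g_0$. We shall work in Sobolev spaces $H^q$ with $q$ large and fixed, and the solutions we find are smooth by Schauder theory.

Let $G$ be a compact group of isometries of $g_0$ such that
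\begin{itemize}
\item[(H)] there is no nonzero invariant Killing field, and no invariant eigenfunction of $-\Delta$ has eigenvalue $n\lambda/(n-1)$.
\end{itemize}
By the first condition and Korn's inequality, all invariant vector fields $Z$ satisfy
\begin{equation}\label{korn}
\|Z\|_{H^1}\leq C\|L_Zg\|_{L^2}
\end{equation}
for $g=g_0$, hence for all $g$ which are $C^1$--close to $g_0$.

Since $\RRR'(\vp g_0)=-(n-1)\Delta\vp-n\lambda\vp$, the second condition splits the invariant symmetric 2--tensors, in every $H^q$, as the topological direct sum of $\{\vp g_0\}$ and $\ker\RRR'$. Both summands are preserved by $\cE$, and
\begin{equation}\label{split}
\cL(\vp g_0)=\bigl(\kappa\Delta\vp+2\lambda(1-n\rho)\vp\bigr)g_0\,,\qquad \cL=\cE\ \text{ on }\ker\RRR'\,.
\end{equation}
On each summand, $\cL$ is an affine function, with positive slope, of the self--adjoint elliptic operator $\cE$. Its spectrum is therefore real, discrete and semisimple.

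If $\vp\neq0$ is invariant and $\Delta\vp=-\mu\vp$ with $\mu>0$, then $\mu>n\lambda/(n-1)$ by the Lichnerowicz estimate and (H). We have $\cL(\vp g_0)=0$ exactly when $\rho$ equals
\begin{equation}\label{rho0}
\rho_0=\frac{\mu-2\lambda}{2\bigl((n-1)\mu-n\lambda\bigr)}\,,\qquad\text{for which}\qquad\kappa_0=\frac{(n-2)\lambda}{(n-1)\mu-n\lambda}>0\,.
\end{equation}

\subsection{Spheres and Their Products}

\begin{lemma}\label{spheres}
On the unit sphere $\Sp^k$, $k\geq2$, and on $\Sp^k\times\Sp^k$, the kernel of $\cE$ consists of the tensors $\sum\vp_i\gamma_i$ with $\Delta\vp_i=-2(k-1)\vp_i$, where the $\gamma_i$ are the metrics of the factors. It is zero if $k\geq3$.
\end{lemma}
\begin{proof}
The operator $\cE$ acts as $\Delta+2(k-1)$ on the coefficients $\vp_i$, as $\Delta-2$ on tracefree tensors tangent to one factor, and as $\Delta$ on mixed tensors. No nonzero mixed tensor is parallel. Finally, the only eigenvalues of $-\Delta$ on functions below $2k$ are $0$ and $k$.
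\end{proof}

\section{Compact Solitons}

\begin{teo}\label{nongrad}
There are non--gradient shrinking solitons of positive Ricci curvature
\begin{enumerate}
\item on $\Sp^n$, $n\geq3$, with $\rho$ arbitrarily close to $\frac{n+8}{4(n-1)(n+3)}$;
\item on $\Sp^k\times\Sp^k$, $k\geq3$, with $\rho$ arbitrarily close to $-\frac{k-2}{2k}$;
\item on $\Sp^2\times\Sp^2$, for all $\rho$ in an open interval having $0$ as an endpoint.
\end{enumerate}
\end{teo}

We obtain them by bifurcation from a simple eigenvalue, as in~\cite{cr1}.

\begin{prop}\label{branch}
Assume {\rm(H)}. Suppose that $\cE$ is injective on the invariant part of $\ker\RRR'$, and that the invariant eigenfunctions with eigenvalue $\mu>0$ are the multiples of one function $\vp$. Set $h_0=\frac{2}{n-2}\vp g_0$.

Then there is a smooth curve of invariant solutions of $F(g_\eps,\rho_\eps)=0$, with $\rho_0$ given by~\eqref{rho0} and
$$
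g_\eps=g_0+\eps h_0+O(\eps^2)\,,\qquad X_\eps=\eps\nabla\vp+O(\eps^2)\,.
$$
If $d|\nabla\vp|^2\wedge d\vp\not\equiv0$, then $g_\eps$ is non--gradient for every small $\eps\neq0$ such that $\rho_\eps\neq0$.
\end{prop}
\begin{proof}
By~\eqref{split}, the invariant kernel of $\cL$ at $\rho_0$ is $\R h_0$. Let $h\mapsto\ell(h)h_0$ be the spectral projection onto it. The map
$$
(h,\rho,\eps)\longmapsto\eps^{-1}F(g_0+\eps h,\rho)\,,\qquad\ell(h)=1\,,
$$
extends smoothly to $\eps=0$ and vanishes at $(h_0,\rho_0,0)$. Its derivative in $(h,\rho)$ at this point is
$$
(h',\rho')\longmapsto\cL h'+2\bigl((n-1)\mu-n\lambda\bigr)\rho'h_0\,,
$$
an isomorphism from $(H^{q+2}\cap\ker\ell)\times\R$ to $H^q$. The implicit function theorem gives the curve, and~\eqref{gauge} gives the expansion of $X_\eps$.

Suppose that $g_\eps$ also satisfies~\eqref{soliton} with a field $\nabla f$ and some constant. Averaging over $G$, we may take $f$ invariant. The field $X_\eps-\nabla f$ is homothetic, hence Killing as $M$ is closed, hence zero by~\eqref{korn}. So $\Omega=0$, and for $\rho_\eps\neq0$ equation~\eqref{e3} yields
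$$
0=d|X_\eps|^2\wedge\xi_\eps=\eps^3\,d|\nabla\vp|^2\wedge d\vp+O(\eps^4)\,.
$$
This is impossible for small $\eps\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nongrad}]
(1) Let $G$ be generated by the permutations of $x_1,x_2,x_3$, the changes of sign of two of these coordinates, and the group $O(n-2)$ acting on the other coordinates of $\R^{n+1}$. No nonzero linear function or skew--symmetric matrix is invariant, so (H) holds. The invariant homogeneous cubics are the multiples of $\vp=x_1x_2x_3$, which has $\mu=3(n+2)$. Since
$$
|\nabla\vp|^2=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2-9\vp^2
$$
and $dx_1,dx_2,dx_3$ are independent on a dense open subset of $\Sp^n$, we have $d|\nabla\vp|^2\wedge d\vp\not\equiv0$. Lemma~\ref{spheres} and Proposition~\ref{branch} apply.

\smallskip
\noindent(2) Let $x$ and $y$ be height functions on the two factors. Let $G$ be generated by their stabilizer $O(k)\times O(k)$ and the exchange of the factors. Then (H) holds, and we take $\mu=k$ and $\vp=x+y$. Here $d|\nabla\vp|^2\wedge d\vp=2(y-x)\,dx\wedge dy$, and we conclude as before.

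\smallskip
\noindent(3) Use the same $G$ and $\vp$ with $k=2$, so that $\rho_0=0$. By Lemma~\ref{spheres}, the invariant kernel of $\cE$ in $\ker\RRR'$ is now spanned by $\nabla^2\vp=-x\gamma_1-y\gamma_2$. We remove it by changing the gauge.

Let $T\neq0$ be the tracefree part of $\nabla^2\vp$, and add $\langle h,T\rangle_{L^2}\nabla\vp$ to the field in~\eqref{gauge}. This changes nothing on conformal tensors, while on $\ker\RRR'$ the linearization becomes
$$
h\longmapsto\cE h-2\langle h,T\rangle_{L^2}\nabla^2\vp\,.
$$
If this vanishes, pairing with $\nabla^2\vp$ gives $\langle h,T\rangle_{L^2}=0$. Then $h$ is a multiple of $\nabla^2\vp$, hence zero. Having index zero, the operator is invertible, and the proof of Proposition~\ref{branch} goes through.

For small $\eps\neq0$ the scalar curvature of $g_\eps$ is nonconstant. Sun and Zhu~\cite{sunzhu} proved that $\Sp^2\times\Sp^2$ is isolated among shrinking Ricci solitons, up to scaling and diffeomorphisms. Hence $\rho_\eps\neq0$, and the claim follows because $\rho_\eps$ is continuous and tends to zero.
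\end{proof}

\section{Compact Breathers}

\begin{teo}\label{main}
Let $n=15$ or $n\geq17$. There are infinitely many integers $\mu\geq18$, including $18$, with the following property. Every neighborhood of
$$
\frac{\mu-4}{2\bigl((n-1)\mu-2n\bigr)}\in\Bigl(0,\frac1{2(n-1)}\Bigr)
$$
contains a value of $\rho$ for which~\eqref{flow} has a shrinking breather of positive Ricci curvature, none of whose metrics is a soliton. It is defined for all negative times on
$$
M=\Sp^3\times\Sp^3\times P\times\Sp^{n-15}\,,
$$
where $P$ is a suitable circle bundle over $\CP^1\times\CP^3$, and the last factor is omitted if $n=15$.
\end{teo}

The proof starts from a non--gradient soliton whose vector field has a net rotation. Certain changes in the shape of $P$ are transported by this field, so they oscillate in time. Their growth rate depends on the Euler class of $P$. We treat this class as a real parameter, perform a Hopf bifurcation, and return to rational values at the end.

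\subsection{A Soliton with a Net Rotation}

Let $(B,\gamma_0)$ be the product of two unit 3--spheres, so $\gamma_0=\gamma_1+\gamma_2$ and $\lambda=2$. Let $x,y$ be height functions on the factors and $K=O(3)\times O(3)$ their stabilizer. The isometry $J(p_1,p_2)=(-p_2,p_1)$ has order four, normalizes $K$ and satisfies
$$
J^*x=-y\,,\qquad J^*y=x\,.
$$
We write $[\,\cdot\,]$ for the mean value on $B$ or on $\Sp^3$.

Let $\chi_0=1$, $\chi_1=2x,\dots$ be the irreducible characters of $SU(2)=\Sp^3$, as polynomials in the height. They are orthonormal, $\chi_a$ has the parity of $a$, and
$$
-\Delta\chi_a=\mu_a\chi_a\,,\quad\mu_a=(a+1)^2-1\,,\qquad\chi_a\chi_b=\chi_{|a-b|}+\chi_{|a-b|+2}+\dots+\chi_{a+b}\,.
$$
The products $\chi_a(x)\chi_b(y)$ form a basis of the $K$--invariant functions.

Fix odd positive integers $a,b$ with $b\geq2a+1$, such that $(a+1)^2+(b+1)^2$ is a sum of two positive squares in only one way, up to order. There are infinitely many such pairs. Indeed, if $p\equiv1\pmod4$ is prime, then $p=l^2+m^2$ with $0<l<m$, and
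$$
4p=(2l)^2+(2m)^2\,,\qquad 8p=(2m-2l)^2+(2m+2l)^2
$$
are the only representations of these two numbers. In at least one of them, the larger integer is at least twice the smaller. The prime $5$ gives $(a,b)=(1,3)$.

Set $\mu=\mu_a+\mu_b$, which is $18$ for the pair $(1,3)$. The $K$--invariant eigenfunctions with eigenvalue $\mu$ are spanned by $A=\chi_a(x)\chi_b(y)$ and $A'=\chi_b(x)\chi_a(y)$. The function
$$
\vp=A-A'
$$
is invariant under $J$, while $A+A'$ changes sign. We measure rotation against the form
$$
W=x\,dy-y\,dx\,,\qquad\text{which satisfies}\qquad\delta W=0\,,\quad\delta dW=6W\,.
$$

\begin{lemma}\label{integral}
The number $I=\bigl[\,|\nabla\vp|^2\langle d\vp,W\rangle\bigr]$ is positive.
\end{lemma}
\begin{proof}
We have $|\nabla\vp|^2=\frac12\Delta\vp^2+\mu\vp^2$, and $[\vp^2\langle d\vp,W\rangle]=0$ because $\delta W=0$. So $I=\frac12[\vp^2\Delta\langle d\vp,W\rangle]$. Both $d\vp$ and $W$ are eigenforms of $\Delta$, and the symmetric part of $\nabla W$ is $xy(\gamma_1-\gamma_2)$. If $\Delta_1,\Delta_2$ are the Laplacians of the factors, it follows that
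\begin{align*}
I&=\bigl[\vp^2\langle\nabla^2\vp,\nabla W\rangle\bigr]=\bigl[xy\,\vp^2(\Delta_1-\Delta_2)\vp\bigr]\\
&=(\mu_b-\mu_a)\bigl[xy\,(A-A')^2(A+A')\bigr]\\
&=2(\mu_b-\mu_a)\Bigl([x\chi_a^3]\,[x\chi_b^3]-[x\chi_a^2\chi_b]\,[x\chi_a\chi_b^2]\Bigr)\,.
\end{align*}
Now $2x\chi_j=\chi_{j-1}+\chi_{j+1}$ and $\chi_j^2=\chi_0+\chi_2+\dots+\chi_{2j}$. Therefore $[x\chi_a^3]=[x\chi_b^3]=[x\chi_a\chi_b^2]=1$, whereas $[x\chi_a^2\chi_b]\leq1/2$ since $b+1>2a$. Thus $I\geq\mu_b-\mu_a$.
\end{proof}

Consider $B\times\Sp^{n-6}$, where the sphere has the round metric $k$ with $\Ric=2k$, and the group generated by $K$, $J$ and $O(n-5)$. Invariant functions and vector fields come from $B$, and the spectrum of $-\Delta$ on $B$ begins with $0,3,6$. So (H) holds. The operator $\cE$ is injective on invariant tensors, by Lemma~\ref{spheres} and because it acts as $\Delta+4$ on the coefficient of $k$. Proposition~\ref{branch} gives solitons
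\begin{equation}\label{warped}
g_\eps=\gamma_\eps+e^{2\psi_\eps}k\,,
\end{equation}
where $\gamma_\eps$, $\psi_\eps$, $X_\eps$ and $\xi_\eps$ are defined on $B$.

Write $\xi_\eps=df_\eps+\eta_\eps$, with $[f_\eps]=0$ and $\eta_\eps$ coclosed for $\gamma_0$, and expand~\eqref{e3} in powers of $\eps$. The right side is of order $\eps^3$. At $\eps=0$ the left side is $d(\delta d\eta-4\eta)$. This operator is injective on $K$--invariant coclosed forms, because $B$ has no harmonic 1--forms and no $K$--invariant Killing fields. Hence
$$
\eta_\eps=\eps^3\eta+O(\eps^4)\,,\qquad d\Bigl(\delta d\eta-4\eta+\frac{2\rho_0}{\kappa_0}|\nabla\vp|^2d\vp\Bigr)=0\,.
$$
The form in parentheses is exact, so it is orthogonal to $W$. Since $\delta dW=6W$, we have proved the following.

\begin{prop}\label{rotation}
The coclosed part of $\xi_\eps$ is $\eps^3\eta+O(\eps^4)$, and
$$
\bigl[\langle\eta,W\rangle\bigr]=-\frac{\rho_0}{\kappa_0}\,I=-\frac{\mu-4}{4(n-2)}\,I\neq0\,.
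$$
\end{prop}

\subsection{A Family of Fibers}

We use the Einstein metrics of Wang and Ziller~\cite{wz} on circle bundles. For $s\in(0,1/3)$, set $s_1=1-3s$ and $s_2=s$. Let $k_1,k_2$ be the Fubini--Study metrics of $\CP^1,\CP^3$ with Einstein constants $2(1+s_1),2(1+s_2)$, and let $\varpi_1,\varpi_2$ be their K\"ahler forms. We call $s$ {\em admissible} if
$$
\frac{\sqrt{s_1}\,(1+s_2)}{\sqrt{s_2}\,(1+s_1)}\in\mathbb Q\,.
$$
This ratio is strictly decreasing in $s$, so the admissible values are dense. The value $s=1/4$ is admissible.

If $s$ is admissible, the class of $2\sqrt{s_1}\,\varpi_1+2\sqrt{s_2}\,\varpi_2$ is a real multiple of a primitive integral class. On the corresponding circle bundle $P=(\Sp^3\times\Sp^7)/U(1)$, this form is $d\vartheta$, where $\vartheta$ is a multiple of the invariant connection form. Set $k_3=\vartheta^2$, and let $k_4$ be the round metric on $\Sp^{n-15}$ with $\Ric=2k_4$. The ranks of the $k_i$ are
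$$
(m_1,m_2,m_3,m_4)=(2,6,1,n-15)\,.
$$
If $n=15$, the index $4$ is dropped throughout. By the submersion formulas~\cite[Chapter~9]{besse}, the Ricci tensor of $\sum e^{2w_i}k_i$, with $w$ constant, has the following eigenvalues on the four distributions:
\begin{align*}
r_i&=2(1+s_i)e^{-2w_i}-2s_ie^{2w_3-4w_i}\qquad(i=1,2)\,,\\
r_3&=2s_1e^{2w_3-4w_1}+6s_2e^{2w_3-4w_2}\,,\qquad r_4=2e^{-2w_4}\,.
\end{align*}
All of them equal $2$ at $w=0$. We take $g_0=\gamma_0+\sum k_i$ on $M$.

Let $G_1$ be generated by $K$, by $U(2)\times U(4)$ and complex conjugation acting on $P$, and by the orthogonal group of $\Sp^{n-15}$. It is transitive on the fiber $P\times\Sp^{n-15}$, and the four distributions are irreducible, nontrivial and mutually inequivalent for the isotropy group. So the $G_1$--invariant vector fields are the $K$--invariant fields on $B$, and the invariant metrics are
$$
g=\gamma+\sum e^{2w_i}k_i\,,
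$$
with $\gamma$ and $w_i$ defined on $B$ and $K$--invariant.

For such a metric the mixed Ricci curvatures vanish by symmetry. Set
$$
S=\Ric_\gamma-\sum m_i(\nabla^2w_i+dw_i\otimes dw_i)\,,\qquad\cD=\Delta_\gamma+\sum m_i\langle\nabla w_i,\nabla\,\cdot\,\rangle_\gamma\,.
$$
The Ricci tensor is $S$ along $B$, and its eigenvalues along the fiber are $r_i-\cD w_i$. Equation~\eqref{norm} thus becomes
\begin{equation}\label{system}
\begin{aligned}
\partial_t\gamma&=-2S-L_X\gamma+2\Lambda\gamma\,,\\
\partial_tw_i&=\cD w_i-X(w_i)-r_i(w)+\Lambda\,,
\end{aligned}
\end{equation}
where
\begin{align*}
X&=-\dv_0\gamma+\tfrac12\nabla^0\Bigl(\tr_0\gamma+\sum m_ie^{2w_i}\Bigr)\,,\\
\Lambda&=2+\rho\Bigl(\tr_\gamma S+\sum m_i(r_i-\cD w_i)-2n\Bigr)\,.
\end{align*}
This system on $B$ makes sense for {\em every} $s\in(0,1/3)$. We write it as $\partial_tU=\cF(U,\rho,s)$, with $U=(\gamma-\gamma_0,w)$. The map $\cF$ is smooth and commutes with $J^*$.

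If all the $w_i$ equal $\psi$, then $r_i=2e^{-2\psi}$, and~\eqref{system} reduces to~\eqref{norm} on $B\times\Sp^{n-6}$. The solitons~\eqref{warped} therefore give stationary solutions
$$
U_\eps=\bigl(\gamma_\eps-\gamma_0,(\psi_\eps,\dots,\psi_\eps)\bigr)\,,\qquad\cF(U_\eps,\rho_\eps,s)=0\quad\text{for all $s$}\,.
$$

\subsection{An Oscillating Mode}

Set $\cL_{\eps,s}=D_U\cF(U_\eps,\rho_\eps,s)$ and
$$
\cM(s)=-D_wr(0)=\begin{pmatrix}4(1-s_1)&0&4s_1&0\\0&4(1-s_2)&4s_2&0\\8s_1&24s_2&-4&0\\0&0&0&4\end{pmatrix}\,.
$$
This matrix is symmetric for the product $\sum m_iv_iv_i'$, and $(1,1,1,1)$ is an eigenvector with eigenvalue $4$. At $s=1/4$ the upper $3\times3$ block has eigenvalues $4,3,-5$, with eigenvectors $(1,1,1)$, $(3,-1,0)$, $(1,1,-8)$. Let $\nu(s)$ and $v(s)$ be smooth continuations of the simple eigenvalue $3$ and of $(3,-1,0,0)$. Then
\begin{equation}\label{nu}
\sum m_iv_i=0\,,\qquad\nu'(1/4)=\frac{2\cdot9\cdot12-6\cdot4}{2\cdot9+6}=8\,.
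\end{equation}

For $j\in\mathbb Z$, let $E_j$ be the space of complex valued $K$--invariant pairs $U$ with $J^*U=i^jU$. It depends only on $j$ modulo $4$.

\begin{lemma}\label{kernel}
On each $E_j$, zero is an algebraically simple eigenvalue of $\cL_{0,1/4}$.
\end{lemma}
\begin{proof}
Since $1/4$ is admissible, $\cL_{0,1/4}$ is the operator $\cL$ of Section~\ref{near} on $G_1$--invariant tensors, if we identify $(\gamma',w')$ with $\gamma'+\sum2w_i'k_i$. Condition (H) holds for $G_1$, so~\eqref{split} applies and the spectrum is semisimple.

The conformal part of the kernel is spanned by $(A-A')g_0\in E_0$ and $(A+A')g_0\in E_2$. The operator $\cE$ is injective on the component $\gamma'$ by Lemma~\ref{spheres}, and acts as $\Delta+\cM(1/4)$ on $w'$. Of the numbers $4,3,-5$, only $3$ is an eigenvalue of $-\Delta$ on $B$. So the kernel of $\cE$ is spanned by $(0,(x\pm iy)v)\in E_{\pm1}$. These tensors lie in $\ker\RRR'$ by~\eqref{nu}.
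\end{proof}

Now vary $U_\eps$ in a direction $(0,uv)$, with $u$ a function on $B$. We have $D_wr=-e^{-2\psi_\eps}\cM(s)$ at $U_\eps$. Since $\sum m_iv_i=0$, the first variations of $S$, $\cD$, $X$ and $\Lambda$ all vanish. Hence
\begin{equation}\label{scalar}
\cL_{\eps,s}(0,uv)=\bigl(0,(\cA_{\eps,s}u)v\bigr)\,,\qquad\cA_{\eps,s}u=\cD u-X_\eps(u)+\nu(s)e^{-2\psi_\eps}u\,.
\end{equation}

On $K$--invariant functions with $J^*u=iu$, the operator $\cA_{0,1/4}=\Delta+3$ has the simple eigenvalue $0$, with eigenfunction $x+iy$. It continues to a smooth simple eigenvalue $\sigma(\eps,s)$ of $\cA_{\eps,s}$, and $\partial_s\sigma(0,1/4)=8$. So there is a smooth curve $s_\eps=1/4+O(\eps)$ along which
$$
\sigma(\eps,s_\eps)=i\omega_\eps\,,\qquad\omega_\eps\in\R\,,\qquad\re\partial_s\sigma(\eps,s_\eps)\neq0\,.
$$
Let $u_\eps=x+iy+O(\eps)$ be a corresponding eigenfunction.

The operator $\cD-\langle df_\eps,d\,\cdot\,\rangle_{\gamma_\eps}$ is symmetric for the measure $d\mathfrak m=e^{(n-6)\psi_\eps-f_\eps}dV_{\gamma_\eps}$. Multiplying $\cA u_\eps=i\omega_\eps u_\eps$ by $\overline u_\eps$, integrating and taking imaginary parts, we get
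$$
\omega_\eps\int_B|u_\eps|^2\,d\mathfrak m=-\int_B\bigl\langle\eta_\eps,\im(\overline u_\eps\,du_\eps)\bigr\rangle_{\gamma_\eps}\,d\mathfrak m\,.
$$
At $\eps=0$ we have $\im(\overline u\,du)=W$ and $[\,|u|^2]=1/2$. By Proposition~\ref{rotation},
\begin{equation}\label{omega}
\omega_\eps=\frac{(\mu-4)I}{2(n-2)}\,\eps^3+O(\eps^4)\,,
\end{equation}
which is nonzero for small $\eps>0$. This leads to periodic solutions, as we show in Appendix~\ref{appA}.

\begin{prop}\label{hopf}
Let $\eps_0>0$ be small enough and let $0<\eps_1<\eps_2<\eps_0$. For $\eps\in[\eps_1,\eps_2]$ and small $\alpha\geq0$, there are numbers $\rho,s,\omega$, continuous in $(\eps,\alpha)$ and equal to $\rho_\eps,s_\eps,\omega_\eps$ at $\alpha=0$, and a solution of $\partial_tU=\cF(U,\rho,s)$ of period $2\pi/|\omega|$ with
$$
U(t)=U_\eps+2\alpha\bigl(0,\re(e^{i\omega t}u_\eps)\,v(s_\eps)\bigr)+O(\alpha^2)\,.
$$
The remainder is $O(\alpha^2)$ in $C^0(\R;H^{q+2})\cap C^1(\R;H^q)$, uniformly in $\eps\in[\eps_1,\eps_2]$.
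\end{prop}

\subsection{Proof of Theorem~\ref{main}}

We first choose $[\eps_1,\eps_2]$ so that $s(\eps,\alpha)$ is admissible for some pairs $(\eps,\alpha)$ with $\alpha>0$ arbitrarily small.

If $s_\eps$ is not constant on $(0,\eps_0)$, choose $\eps_1,\eps_2$ and an admissible value strictly between $s_{\eps_1}$ and $s_{\eps_2}$. For every small $\alpha$, the function $s(\cdot,\alpha)$ takes this value.

Otherwise $s_\eps\equiv1/4$. Fix $\eps$ and any small $\alpha_0>0$. On $[0,\alpha_0]$ the function $s(\eps,\cdot)$ either is identically $1/4$, which is admissible, or its range contains an interval. In both cases it takes an admissible value at some $\alpha>0$.

\smallskip

For these parameters, $U(t)$ defines a periodic solution $g(t)$ of~\eqref{norm} on $M$, hence a shrinking breather by~\eqref{undo}. If $\eps_0$ and $\alpha$ are small, $\rho$ is as close to $\rho_0$ as we wish, and the eigenvalues of the Ricci tensor are close to $2$.

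It remains to show that no $g(t)$ is a soliton when $\alpha$ is small. By Proposition~\ref{hopf}, \eqref{nu} and~\eqref{omega}, at all times
\begin{equation}\label{speed}
\|\partial_t\gamma\|_{C^0}+\Bigl\|\partial_t\sum m_iw_i\Bigr\|_{C^0}\leq C\alpha^2\,,\qquad\|\partial_tw\|_{L^2}\geq\alpha/C\,,
\end{equation}
with $C$ depending only on $[\eps_1,\eps_2]$. The second inequality uses that $u_\eps$ is close to $x+iy$.

Suppose that $g(t_0)$ satisfies~\eqref{soliton} with a field $Y$ and some constant. Averaging over $G_1$, we may assume that $Y$ is a $K$--invariant field on $B$. With $Z=Y-X$, equation~\eqref{norm} at time $t_0$ reads $\partial_tg=L_Zg+2c'g$ for a constant $c'$, that is,
$$
\partial_t\gamma=L_Z\gamma+2c'\gamma\,,\qquad\partial_tw_i=Z(w_i)+c'\,.
$$
At a maximum point of $\sum m_iw_i$, the second equation and~\eqref{speed} give $c'=O(\alpha^2)$. The first equation and~\eqref{korn}, applied on $B$, then give $\|Z\|_{H^1}=O(\alpha^2)$. So $\|\partial_tw\|_{L^2}=O(\alpha^2)$, which contradicts~\eqref{speed} for small $\alpha$.\qed

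\medskip

A function of the metric which is invariant under scaling and diffeomorphisms is periodic in $t$ along these solutions, hence constant if it is monotone. Moreover, by~\eqref{undo}, the metrics $\widehat g(\tau)/(2c|\tau|)$ are isometric to members of the compact family $\{g(t)\}$. We obtain two consequences.

\begin{cor}
Let $M$ and $\rho$ be as in Theorem~\ref{main}. There is no real function on the metrics of $M$ which is invariant under scaling and diffeomorphisms, nondecreasing along~\eqref{flow}, and constant only along solitons.
\end{cor}

\begin{cor}
For the same $M$ and $\rho$, the flow has a Type~I singularity at $\tau=0$ such that no smooth limit of the metrics $\widehat g(\tau)/|\tau|$, as $\tau\to0$, is a soliton.
\end{cor}

\appendix

\section{The Hopf Bifurcation}\label{appA}

We prove Proposition~\ref{hopf} by the method of Crandall and Rabinowitz~\cite{cr2}, imposing a space--time symmetry as in~\cite{gs}. The operator $\cL_{\eps,s}$ might have a kernel in $E_0$, so we also treat $\rho$ as an unknown.

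Let $\ell_0$ and $\ell_1$ be the coefficients of the spectral projections of $\cL_{0,1/4}$ onto $h_0\in E_0$ and $(0,(x+iy)v)\in E_1$. We normalize $u_\eps$ so that $\phi_\eps=(0,u_\eps v(s_\eps))$ satisfies $\ell_1(\phi_\eps)=1$.

\begin{lemma}\label{spectral}
There are $d,C>0$ such that the following hold for $(\eps,s)$ near $(0,1/4)$.
\begin{enumerate}
\item The spectrum of $\cL_{\eps,s}$ on $E_j$ meets the disk $\{|z|\leq d\}$ in one algebraically simple eigenvalue $\sigma_j$. The numbers $\sigma_0,\sigma_2$ are real, and $\sigma_1=\overline{\sigma_{-1}}=\sigma(\eps,s)$.
\item For real $\tau$ with $|\tau|\geq d$, the operator $i\tau-\cL_{\eps,s}:H^{q+2}\to H^q$ is invertible, and
$$
|\tau|\,\|V\|_{H^q}+\|V\|_{H^{q+2}}\leq C\|(i\tau-\cL_{\eps,s})V\|_{H^q}\,.
$$
\item If $\eps\neq0$, the map $(V,\rho')\mapsto\cL_{\eps,s}V+\rho'\partial_\rho\cF(U_\eps,\rho_\eps,s)$, restricted to real elements of $E_0$, is an isomorphism from $(H^{q+2}\cap\ker\ell_0)\times\R$ to $H^q$.
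\end{enumerate}
\end{lemma}
\begin{proof}
At $(0,1/4)$, statements (1) and (2) follow from Lemma~\ref{kernel}, from~\eqref{split} and from the spectral theorem for $\cE$. They persist because $\cL_{\eps,s}:H^{q+2}\to H^q$ depends continuously on $(\eps,s)$ in norm. Conjugation preserves $E_0$ and $E_2$ and exchanges $E_{\pm1}$, while~\eqref{scalar} identifies $\sigma_1$.

For (3), note that $\partial_\rho\cF$ represents the tensor $2(\RRR-2n)g$, so
$$
\partial_\rho\cF(U_\eps,\rho_\eps,s)=2\bigl((n-1)\mu-2n\bigr)\eps\,h_0+O(\eps^2)\,.
$$
In the variables $(V,\eps\rho')$ the map is therefore a small perturbation of an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hopf}]
Let $\mathbb T=\R/2\pi\mathbb Z$. Let $\mathcal X$ and $\mathcal Y$ be the subspaces of
$$
H^1(\mathbb T;H^{q+2})\cap H^2(\mathbb T;H^q)\qquad\text{and}\qquad H^1(\mathbb T;H^q)
$$
of real $K$--invariant pairs with $V(\theta+\pi/2)=J^*V(\theta)$. For $V=\sum V_je^{ij\theta}$, this symmetry means that $V_j\in E_j$. Since $H^1(\mathbb T;H^q)$ is an algebra, $\cF$ is smooth from a neighborhood of zero in $\mathcal X$ to $\mathcal Y$.

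For $V\in\mathcal X$ with $\ell_0(V_0)=0$ and $\ell_1(V_1)=1$, set
$$
\Psi(V,\varrho,\omega,s;\eps,\alpha)=\omega\,\partial_\theta V-\alpha^{-1}\cF(U_\eps+\alpha V,\rho_\eps+\alpha\varrho,s)\,.
$$
As $\cF(U_\eps,\rho_\eps,s)=0$ for all $s$, this map extends smoothly to $\alpha=0$, where it equals
$$
\omega\,\partial_\theta V-\cL_{\eps,s}V-\varrho\,\partial_\rho\cF\,.
$$
It vanishes there for $V=2\re(e^{i\theta}\phi_\eps)$, $\varrho=0$, $\omega=\omega_\eps$ and $s=s_\eps$.

We claim that the derivative in $(V,\varrho,\omega,s)$ at this point is an isomorphism. It respects the Fourier decomposition, so we check each mode, writing $\cL=\cL_{\eps,s_\eps}$.

\smallskip
\noindent Mode $j=0$: up to sign, this is the map in part (3) of Lemma~\ref{spectral}.

\smallskip
\noindent Mode $j=1$, of which $j=-1$ is the conjugate: the map is
$$
(V_1,\omega',s')\longmapsto(i\omega_\eps-\cL)V_1+i\omega'\phi_\eps-s'(\partial_s\cL)\phi_\eps\,,\qquad\ell_1(V_1)=0\,.
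$$
The first term sends $\ker\ell_1$ isomorphically onto the kernel of the spectral projection onto $\C\phi_\eps$. The projection of the other two terms is $(i\omega'-s'\partial_s\sigma)\phi_\eps$. This is an isomorphism from $\R^2$ to $\C\phi_\eps$, because $\re\partial_s\sigma\neq0$.

\smallskip
\noindent Modes $|j|\geq2$: the map is $ij\omega_\eps-\cL$ on $E_j$. By~\eqref{omega}, the number $ij\omega_\eps$ is neither real nor equal to $\pm i\omega_\eps$. So the map is invertible, by parts (1) and (2) of Lemma~\ref{spectral}. Part (2) applies to all but finitely many $j$, and shows that the inverses together define a bounded operator from $\mathcal Y$ to $\mathcal X$.

\smallskip

This proves the claim. The implicit function theorem, applied along the compact interval $[\eps_1,\eps_2]$, gives a solution of $\Psi=0$ depending smoothly on $(\eps,\alpha)$ for small $\alpha$. We set $\rho=\rho_\eps+\alpha\varrho$ and $U(t)=U_\eps+\alpha V(\omega t)$.
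\end{proof}

\section{Further Problems}

Our breathers have $\rho>0$ and large dimension, and the construction does not prescribe $\rho$ exactly.

\begin{prob}
Is there a compact breather with $\rho<0$ which is not a soliton?
\end{prob}

\begin{prob}
In a fixed dimension, do such breathers exist for $\rho$ arbitrarily close to zero?
\end{prob}

\begin{prob}
Is every compact three--dimensional breather a soliton?
\end{prob}

\end{document}
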